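# A necessary and sufficient criterion for descent of Deligne groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iacono, Lepri and Martinengo proved descent of reduced Deligne groupoids for semicosimplicial dg Lie algebras without negative cohomology. We determine exactly when descent holds, for an arbitrary semicosimplicial dg Lie algebra and for Deligne $n$-groupoids of every level $n$. The criterion consists of a linear condition on twisted cohomology and a condition on obstruction classes. We also determine the Kuranishi rings for which the linear condition alone suffices: they are characterised by the stability condition from Eisenbud and Mazur's theory of evolutions. As an application, we prove descent for sheaves of dg Lie algebras with negative cohomology, under a sharp bound on its support.

## 1. Introduction

### 1.1. Known results

Let $\mathbb K$ be a field of characteristic zero, and let $\mathrm{Art}$ be the category of local Artin $\mathbb K$-algebras $(A,\mathfrak m_A)$ with residue field $\mathbb K$. For a dg Lie algebra (dgLa) $L$, the objects of the reduced Deligne groupoid $\mathrm{Del}_L(A)$ are the Maurer–Cartan elements $x$ of $L\otimes\mathfrak m_A$. Its morphisms are gauge transformations modulo the irrelevant stabilisers $\exp(du+[x,u])$. Put $\mathrm{Def}_L=\pi_0\mathrm{Del}_L$.

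Let $\mathfrak g=(\mathfrak g_p)_{p\ge0}$ be a semicosimplicial dgLa with cofaces $\partial_j$, and let $\Omega_p$ be the algebra of polynomial forms on $\Delta^p$. The Thom–Whitney dgLa of $\mathfrak g$ is
$$T=\Big\{(x_p)\in\prod_p\Omega_p\otimes\mathfrak g_p\ :\ x_p|_{j\text{-th face}}=\partial_jx_{p-1}\Big\}.$$
The descent problem asks when the canonical functor to the groupoid of descent data,
$$\Phi:\mathrm{Del}_T(A)\longrightarrow\mathrm{Tot}\,\mathrm{Del}_{\mathfrak g}(A),$$
is an equivalence for every $A$. The following results are known.

* Hinich [H] proved this when the $\mathfrak g_p$ vanish in negative degrees.
* Fiorenza, Iacono and Martinengo [FIM] proved bijectivity on isomorphism classes when the $\mathfrak g_p$ have no negative cohomology.
* Iacono, Lepri and Martinengo [ILM] proved that $\Phi$ is an equivalence under the same hypothesis. They remark that it suffices to assume
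$$H^{i-p}(\mathfrak g_p)=0\qquad(i=0,1,2,\quad p\ge i+1).\tag{1}$$
* A version for Deligne 2-groupoids of dgLas in degrees $\ge-1$ is in [BGNT].
* Bandiera [Ba] proved descent for the untruncated Deligne–Getzler $\infty$-groupoid, with no restriction on degrees. This does not decide when $\Phi$ is an equivalence, because truncation does not commute with totalisation.

To my knowledge, only sufficient conditions were known for the truncated problem.

### 1.2. The criterion

Let $X_L(A)=\mathrm{MC}(\Omega_\bullet\otimes L\otimes\mathfrak m_A)$ be the Maurer–Cartan space. We call its Postnikov truncation $P_nX_L(A)$ the Deligne $n$-groupoid. Fix $n\ge0$. We say that $\mathfrak g$ satisfies **$n$-descent** if, for every $A$, the canonical map
$$X_T(A)\longrightarrow\mathrm{Tot}\,P_nX_{\mathfrak g}(A)\tag{2}$$
is bijective on $\pi_0,\dots,\pi_n$ at all base points. The target is an $n$-type. In particular, **1-descent means exactly that $\Phi$ is an equivalence for every $A$** (see §3).

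Filter $T$ by the dg ideals $F_p=\{x:x_j=0\text{ for }j<p\}$, so that $F_0=T$.

A **test** is a triple $\tau=(A,x,M)$, where $A\in\mathrm{Art}$, $x\in\mathrm{MC}(T\otimes\mathfrak m_A)$, and $M$ is a finite $A$-module. If $C$ is a quotient of two dg ideals of $T$, put
$$H^i_\tau(C)=H^i(C\otimes M,d_x),\qquad d_x=d+[x,-].$$
The trivial test $(\mathbb K,0,\mathbb K)$ gives ordinary cohomology. For $1-n\le i\le1$, consider the natural linear map
$$\rho^i_\tau:H^i_\tau(T)\longrightarrow\operatorname{im}\big(H^i_\tau(T/F_{n+i+1})\to H^i_\tau(T/F_{n+i})\big).$$

A **socle element** of an $A$-module is a nonzero element $\epsilon$ with $\mathfrak m_A\epsilon=0$. A **pointed test** is a test together with a socle element $\epsilon\in M$. A cocycle $z\in C$ **dies in $C$** if $z\epsilon:=z\otimes\epsilon$ is $d_x$-exact in $C\otimes M$ for some pointed test.

Write $\kappa(y)=dy+\frac12[y,y]$. We define two subsets of $H^2(T)$.

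* $O$ is the set of obstruction classes that actually occur. These are the classes $[z]$ with $\kappa(y)=z\epsilon$ for some $A$, some socle element $\epsilon\in\mathfrak m_A$ and some $y\in T^1\otimes\mathfrak m_A$.
* $W$ is the set of classes represented by a cocycle $z\in F_{n+1}$ whose image dies in $F_{n+1}/F_{n+2}$.

Informally, $W$ consists of the classes that truncated descent data can fail to detect.

**Theorem A.** *An arbitrary semicosimplicial dgLa satisfies $n$-descent if and only if both of the following hold:*

* **(L)** *$\rho^i_\tau$ is bijective for every test $\tau$ and every $1-n\le i\le1$;*
* **(O)** *$O\cap W=0$.*

*For $n=1$, moreover, $\Phi$ is faithful for all $A$ if and only if every $\rho^0_\tau$ is injective. It is full for all $A$ if and only if every $\rho^0_\tau$ is surjective and every $\rho^1_\tau$ is injective.*

We next determine when (O) is redundant. If $r=\dim H^1(T)<\infty$, then $\mathrm{Def}_T$ has a hull [S], the **Kuranishi ring**
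$$R=P/J,\qquad P=\mathbb K[[t_1,\dots,t_r]],\qquad J\subset\mathfrak n^2,$$
where $\mathfrak n$ is the maximal ideal of $P$. Put
$$\textstyle\int J=\{f\in J:\partial f/\partial t_j\in J\text{ for all }j\},$$
and call $R$ **stable** if $\int J\subset\mathfrak nJ$.

**Theorem B.** *Fix $n\ge0$ and a ring $R=P/J$ as above.*

1. *If $R$ is stable, then for every $\mathfrak g$ with Kuranishi ring $R$, $n$-descent is equivalent to* (L) *alone.*
2. *If $R$ is not stable, then some $\mathfrak g$ with Kuranishi ring $R$ satisfies* (L) *but not $n$-descent.*

Smooth, hypersurface and positively weighted homogeneous rings are stable (§5.3). For radical $J$, the ideal $\int J$ is the symbolic square $J^{(2)}$, and stability is the containment conjectured by Eisenbud and Mazur [EM]. We neither use nor prove that conjecture.

Finally, we give criteria that involve no twisting.

**Theorem C.**

1. *If $H^i(F_{n+i})=0$ for $1-n\le i\le2$, then $n$-descent holds.*
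2. *Suppose that $H^{-n}(\mathfrak g_p)=0$ for $0\le p\le n+1$. Then $n$-descent holds if and only if the $\rho^i$ are bijective for the trivial test and $O\cap\operatorname{im}\big(H^2(F_{n+2})\to H^2(T)\big)=0$.*
3. *Let $Y$ be a separated Noetherian $\mathbb K$-scheme and $\mathcal L$ an $\mathcal O_Y$-linear sheaf of dgLas with quasi-coherent terms. Let $\mathfrak g$ be its Čech semicosimplicial dgLa for a finite affine cover. Let $Z_q$ be the reduced closure of the support of $\mathcal H^{-q}(\mathcal L)$. If*
$$\operatorname{cd}Z_q\le q-n\qquad\text{for all }q\ge n,$$
*then $n$-descent holds. This bound is sharp for every $q\geq n$.*

Here $\operatorname{cd}$ is quasi-coherent cohomological dimension. It is at most the dimension, and it is at most $0$ for affine schemes.

For $n=1$, condition (1) implies the hypothesis of C(1), since the filtration is complete. So the theorem of [ILM] and its refinement (1) are special cases.

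Part C(3) gives 1-descent for $\mathcal End(E)$ whenever $E$ is a bounded complex of vector bundles whose negative self-Ext sheaves are supported on an affine closed subset. An example is a resolution of $\mathcal O_Y\oplus\mathcal O_y[1]$, for a closed point $y$ of a smooth variety. For the Čech object indexed by all tuples, this example has $H^{-1}(\mathfrak g_p)\ne0$ for every $p$, so (1) fails.

Section 3 is a reduction by standard homotopy theory. The main new arguments are in §4 and §5.

## 2. Preliminaries

**Forms.** The restriction $\Omega_p\to\Omega(\partial\Delta^p)$ is surjective. Let $\Omega_p^\circ$ be its kernel and put $\omega_p=p!\,dt_1\cdots dt_p$. The inclusion $\mathbb K\omega_p\subset\Omega_p^\circ$ is a quasi-isomorphism. We have $T=\varprojlim T/F_p$ and
$$T/F_{p+1}=T/F_p\times_{\Omega(\partial\Delta^p)\otimes\mathfrak g_p}(\Omega_p\otimes\mathfrak g_p),\qquad F_p/F_{p+1}=\Omega_p^\circ\otimes\mathfrak g_p.\tag{3}$$
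In particular, $H^i(F_p/F_{p+1})=H^{i-p}(\mathfrak g_p)$.

**Dévissage.** A composition series of $M$ filters $(C\otimes M,d_x)$ with graded pieces $(C,d)$. Hence $H^i(C)=0$ implies $H^i_\tau(C)=0$ for every test. Likewise, a quasi-isomorphism compatible with the twisting remains a quasi-isomorphism after twisting.

**Gauge action.** The group $\exp(L^0\otimes\mathfrak m_A)$ acts on all of $L^1\otimes\mathfrak m_A$ by
$$e^a*y=y-\frac{e^{\operatorname{ad}a}-1}{\operatorname{ad}a}(d_ya).$$
This action is affine with linear part $e^{\operatorname{ad}a}$. It satisfies $\kappa(e^a*y)=e^{\operatorname{ad}a}\kappa(y)$ and $d_{e^a*y}=e^{\operatorname{ad}a}d_ye^{-\operatorname{ad}a}$; see [M]. Gauge transformations lift along surjections of dgLas and of rings.

Let $\epsilon\in\mathfrak m_A$ be a socle element. The operator $(e^{\operatorname{ad}a}-1)/\operatorname{ad}a$ is invertible and is the identity on $L\epsilon$. Therefore, for $w\in L^1$,
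$$e^a*y=y+w\epsilon\quad\Longleftrightarrow\quad d_ya=-w\epsilon.\tag{4}$$

Suppose $y\in T^1\otimes\mathfrak m_A$ has $\kappa(y)=z\epsilon$. Then $z$ is a cocycle by the Bianchi identity, and $[z]$ depends only on the gauge class of the reduction $\bar y$ over $A/\epsilon$. Since $\mathfrak m_A$ is an $A/\epsilon$-module, $(A/\epsilon,\bar y,\mathfrak m_A,\epsilon)$ is a pointed test, with differential $d_y$.

We write $A\oplus M$ for the split square-zero extension. For a test $(A,x,M)$ and $v\in T^1\otimes M$, we have $\kappa(x+v)=d_xv$.

**Maurer–Cartan spaces.** We use the following known facts.

* $X_L(A)$ is a Kan complex with $\pi_0=\mathrm{Def}_L(A)$, and surjections of dgLas induce Kan fibrations [H, G].
* For $k\ge1$ there is a natural isomorphism $\pi_k(X_L(A),x)\cong H^{1-k}(L\otimes\mathfrak m_A,d_x)$, with the Campbell–Hausdorff product when $k=1$ [Be, Theorem 1.1].
* Quasi-isomorphisms induce bijections on $\mathrm{Def}$ [M]. By the preceding fact and dévissage, they induce weak equivalences on $X$.
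* Sending $e^a$ to the path $e^{ta}*x$ identifies $\mathrm{Del}_L(A)$ with the fundamental groupoid of $X_L(A)$. See [Be] and the comparison of gauge transformations with homotopies in [ILM].

## 3. Reduction to finite stages

Let $Y^\bullet$ be a semicosimplicial Kan complex. The $j$-simplices of the Kan complex $\mathrm{Tot}\,Y$ are the families of maps $\Delta^j\times\Delta^p\to Y^p$ compatible with the cofaces. Using only $p\le s$ defines $\mathrm{Tot}_sY$.

Multiplication of forms, $\Omega_j\otimes\Omega_p\to\Omega(\Delta^j\times\Delta^p)$, gives a map $X_T(A)\to\mathrm{Tot}\,X_{\mathfrak g}(A)$. This defines (2).

For $n=1$, we may replace $P_1$ by the nerve of the fundamental groupoid. The target of (2) then becomes the nerve of the groupoid of descent data. The map sends $x$ to $x_0$ together with the class of the path $x_1$. This is the functor $\Phi$ of [ILM].

The next lemma is a finite form of the descent theorems in [H, Ba].

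**Lemma 3.1.** *The map $X_{T/F_{s+1}}(A)\to\mathrm{Tot}_sX_{\mathfrak g}(A)$ is a weak equivalence for every $s\ge0$.*

*Proof.* For a finite simplicial set $K$, consider the map $X_{\Omega(K)\otimes L}(A)\to\mathrm{Map}(K,X_L(A))$. It is a weak equivalence for $K=\Delta^p$, since both sides are then equivalent to $X_L(A)$. Both sides turn the attachment of a cell into a pullback along a Kan fibration. By induction on the dimension and the number of cells, the map is a weak equivalence for every $K$.

The space $\mathrm{Tot}_sY$ is the pullback to $\mathrm{Tot}_{s-1}Y$ of the fibration $\mathrm{Map}(\Delta^s,Y^s)\to\mathrm{Map}(\partial\Delta^s,Y^s)$. Comparing with (3) proves the lemma by induction on $s$. ∎

The following lemma is obstruction theory in the style of [BK].

**Lemma 3.2.** *The space $\mathrm{Tot}\,P_nY$ is an $n$-type. For $0\le k\le n$ there is a natural bijection*
$$\pi_k\mathrm{Tot}\,P_nY\cong\operatorname{im}\big(\pi_k\mathrm{Tot}_{n-k+1}Y\to\pi_k\mathrm{Tot}_{n-k}Y\big),$$
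*where for $k\ge1$ the base points come from any vertex of $\mathrm{Tot}\,Y$.*

*Proof.* Put $Z=P_nY$. Say that a map has property $R_j$ if it has the right lifting property for $\partial\Delta^j\subset\Delta^j$. For a map of Kan complexes, $R_k$ implies surjectivity on $\pi_k$, and $R_{k+1}$ implies injectivity on $\pi_k$. A lifting problem for totalisations can be solved successively in $p$, by solving lifting problems for
$$\partial(\Delta^j\times\Delta^p)\subset\Delta^j\times\Delta^p.$$

The map $Y^p\to Z^p$ is a fibration with $n$-connected fibres. Hence $\mathrm{Tot}_sY\to\mathrm{Tot}_sZ$ has $R_j$ whenever $j+s\le n+1$. On $\pi_k$, it is therefore bijective for $s=n-k$ and surjective for $s=n-k+1$.

Since $Z^p$ is an $n$-type, a map $\partial(\Delta^j\times\Delta^p)\to Z^p$ extends whenever $j+p\ge n+2$. Hence $\mathrm{Tot}\,Z$ is an $n$-type, and $\mathrm{Tot}\,Z\to\mathrm{Tot}_sZ$ has $R_j$ whenever $j+s\ge n+1$. On $\pi_k$, it is therefore injective for $s=n-k$ and surjective for $s=n-k+1$.

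These four statements about $\pi_k$ give the formula. ∎

From now on put
$$F=F_{n+1},\qquad G=F_{n+2},\qquad S=F/G,$$
$$Q(A)=\operatorname{im}\big(\mathrm{Def}_{T/G}(A)\to\mathrm{Def}_{T/F}(A)\big).$$

**Proposition 3.3.** *On $\pi_0$, the map* (2) *is the natural map $\varphi:\mathrm{Def}_T(A)\to Q(A)$. For $1\le k\le n$, it is injective (respectively surjective) on $\pi_k$ for all $A$ and all base points if and only if $\rho^{1-k}_\tau$ is injective (respectively surjective) for all tests.*

*Proof.* The two lemmas give the first assertion. Together with Berglund's theorem, they identify the map on $\pi_k$ at $x$ with $\rho^{1-k}_{(A,x,\mathfrak m_A)}$. For an arbitrary test, $\rho^{1-k}_{(A,x,M)}$ is a direct summand of $\rho^{1-k}_{(A\oplus M,\,x,\,\mathfrak m_A\oplus M)}$. ∎

## 4. Proof of Theorem A

It remains to decide when $\varphi$ is bijective. In this section and the next, $\equiv$ denotes congruence modulo $F$, with the relevant coefficients.

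Let $y\in T^1\otimes\mathfrak m_A$ be Maurer–Cartan modulo $F$. Since gauge transformations lift, its class lies in $Q(A)$ exactly when $y\equiv y'$ for some $y'$ that is Maurer–Cartan modulo $G$. Its class lies in the image of $\varphi$ exactly when $y'$ can be chosen Maurer–Cartan in $T$.

### 4.1. Linearising the last gluing equation

**Lemma 4.1.** *Let $\epsilon\in\mathfrak m_A$ be a socle element, and let $y\in T^1\otimes\mathfrak m_A$ satisfy $\kappa(y)=z\epsilon$ with $z\in F$. The class of $y$ lies in $Q(A)$ if and only if $z\epsilon$ is $d_y$-exact in $S\otimes\mathfrak m_A$.*

*Proof.* Put $p=n+1$, $\mathfrak h=\Omega_p\otimes\mathfrak g_p$ and $\mathfrak m=\mathfrak m_A$. Then $S=\Omega_p^\circ\otimes\mathfrak g_p$ is an ideal of $\mathfrak h$. Replace $y$ and $z$ by their $p$-th components. We must show that
$$\kappa(y+u)=z\epsilon+d_yu+\tfrac12[u,u]=0\tag{5}$$
has a solution $u\in S^1\otimes\mathfrak m$ if and only if the linear equation $z\epsilon+d_yu=0$ has one.

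Both questions are unchanged if we act on $y$ by $\exp(\mathfrak h^0\otimes\mathfrak m)$, or add an element of $S^1\epsilon$ to $y$. The inclusion $\mathfrak g_p\subset\mathfrak h$ is a quasi-isomorphism. By the first operation, we may therefore assume that $y$ modulo $\epsilon$ lies in $\mathfrak g_p\otimes(\mathfrak m/\epsilon)$.

Let $S'=\omega_p\otimes\mathfrak g_p\subset S$. It is abelian because $p\ge1$, and $S/S'$ is acyclic. By our normalisation, $d_y$ preserves $S'\otimes\mathfrak m$. By the second operation, we may also assume $z\in S'$.

Suppose the linear equation has a solution. By dévissage, it has one in $S'\otimes\mathfrak m$. This solution also solves (5), as $S'$ is abelian.

Conversely, suppose $u$ solves (5). Write $u=u'+u''$ with $u'\in S'\otimes\mathfrak m$ and $u''\in S\otimes\mathfrak m^j$; this is possible for $j=1$. Then $[u,u]\in S\otimes\mathfrak m^{j+1}$. So (5) shows that $u''$ is a cocycle in the acyclic complex $(S/S')\otimes\mathfrak m^j/\mathfrak m^{j+1}$. Choose $a\in S^0\otimes\mathfrak m^j$ with $da=u''$ in that complex. Then
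$$u_1=e^a*(y+u)-y$$
is another solution of (5). It equals $u-da$ modulo $S\otimes\mathfrak m^{j+1}$, so it lies in $S'\otimes\mathfrak m+S\otimes\mathfrak m^{j+1}$.

After finitely many steps we obtain a solution of (5) in $S'\otimes\mathfrak m$. It solves the linear equation. ∎

### 4.2. Injectivity

Injectivity and surjectivity of all the $\rho^1_\tau$ mean, respectively:

* **(Inj)** For every test, each degree-one cocycle in $F\otimes M$ is exact in $T\otimes M$.
* **(Sur)** For every test, each $v\in T^1\otimes M$ with $d_xv\in G\otimes M$ is congruent modulo $F$ to a cocycle.

**Proposition 4.2.** *The map $\varphi$ is injective for all $A$ if and only if* (Inj) *holds.*

*Proof.* Suppose $\varphi$ is injective, and let $v\in F\otimes M$ be a degree-one cocycle. Over $A\oplus M$, the Maurer–Cartan elements $x$ and $x+v$ are congruent, hence gauge equivalent. Write the gauge transformation as $e^be^a$, with $a\in T^0\otimes\mathfrak m_A$ and $b\in T^0\otimes M$. Reduction modulo $M$ gives $e^a*x=x$. Thus $x+v=e^b*x=x-d_xb$, and $v$ is exact.

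Conversely, assume (Inj), and let $x\equiv x'$ be Maurer–Cartan elements over $A$. We use induction on the length of $A$; the case $A=\mathbb K$ is trivial. Choose a socle element $\epsilon\in\mathfrak m_A$. By induction,
$$e^a*x'=x+w\epsilon$$
for some $a$ and some cocycle $w\in T^1$. Applying (4) in $T/F$ gives $d_xa+w\epsilon\equiv0$. By (Inj), the cocycle $d_xa+w\epsilon$ is exact in $T\otimes\mathfrak m_A$, and hence so is $w\epsilon$. By (4), $x+w\epsilon$ is gauge equivalent to $x$. ∎

**Lemma 4.3.** *Assume* (Inj)*, and fix a pointed test. Suppose $v\in T^1\otimes M$ reduces modulo $\epsilon$ to a cocycle in $F\otimes(M/\epsilon)$. Then*
$$v=d_xa+w\epsilon$$
*for some $a\in T^0\otimes M$ and $w\in T^1$. In particular, a degree-two cocycle that dies in $F$ is exact in $T$.*

*Proof.* The first assertion is (Inj) for $M/\epsilon$. For the second, apply it to $v\in F\otimes M$ with $d_xv=z\epsilon$. This gives $z=dw$. ∎

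### 4.3. Surjectivity

We use the following weakening of (Sur).

* **(Sur$_0$)** For every pointed test, (Sur) holds for those $v$ that satisfy $v\equiv w\epsilon$ for some $w\in T^1$.

**Proposition 4.4.** *Assume* (Inj)*. The following are equivalent:*

1. *$\varphi$ is surjective for all $A$;*
2. (Sur$_0$) *and* (O) *hold;*
3. (Sur) *and* (O) *hold.*

*Proof.* Clearly 3 implies 2. We prove the remaining implications in four steps.

*Step 1: surjectivity implies* (Sur$_0$). Suppose $d_xv\in G\otimes M$ and $v\equiv w\epsilon$. Over $A\oplus M$, the element $x+v$ is Maurer–Cartan modulo $G$. By surjectivity there is a Maurer–Cartan element $x'+v'$, with $x'\in T^1\otimes\mathfrak m_A$ and $v'\in T^1\otimes M$, such that $x'\equiv x$ and $v'\equiv w\epsilon$.

By Proposition 4.2, $e^a*x'=x$ for some $a\in T^0\otimes\mathfrak m_A$. Then $e^{\operatorname{ad}a}v'$ is a $d_x$-cocycle. It is congruent to $e^{\operatorname{ad}a}(w\epsilon)=w\epsilon$, and hence to $v$.

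*Step 2: surjectivity implies* (O). Represent a class in $O\cap W$ by a cocycle $z\in F$ that dies in $S$, for a pointed test $(A_2,x_2,M,\epsilon_2)$. Since $[z]\in O$, there are $A_1,\epsilon_1,y_1$ with $\kappa(y_1)=z\epsilon_1$; we obtain this particular representative by adding an element of $T^1\epsilon_1$ to $y_1$.

We amalgamate the two socle elements, as in the obstruction calculus of [FM]. Put
$$A=\big(A_1\times_{\mathbb K}(A_2\oplus M)\big)/(\epsilon_1-\epsilon_2),\qquad y=y_1+x_2.$$
The common image $\epsilon$ of $\epsilon_1$ and $\epsilon_2$ is a socle element of $\mathfrak m_A$. Since $\mathfrak m_{A_1}$ annihilates $\mathfrak m_{A_2}\oplus M$, we have $\kappa(y)=z\epsilon$, and
$$(S\otimes M,d_{x_2})\longrightarrow(S\otimes\mathfrak m_A,d_y)$$
is a chain map. Thus $z\epsilon$ is exact in the target. By Lemma 4.1, the class of $y$ lies in $Q(A)$.

By surjectivity, $y\equiv x'$ for some Maurer–Cartan element $x'$. Over $A/\epsilon$ both elements are Maurer–Cartan, so they are gauge equivalent there by Proposition 4.2. Hence $e^a*x'=y+w\epsilon$ for some $a$ and $w$. Taking curvatures gives $z+dw=0$.

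*Step 3: 2 implies 1.* We use induction on the length of $A$. Choose a socle element $\epsilon\in\mathfrak m_A$ and a class in $Q(A)$. By induction, the class has a representative $y\in T^1\otimes\mathfrak m_A$ that is Maurer–Cartan both modulo $F$ and modulo $\epsilon$. So $\kappa(y)=z\epsilon$ with $z\in F$.

Lemma 4.1 gives $u\in F\otimes\mathfrak m_A$ with $z\epsilon-d_yu\in G\otimes\mathfrak m_A$. Hence $[z]\in O\cap W$, and $z=dw$ for some $w\in T^1$.

Apply (Sur$_0$) to $w\epsilon-u$, for the pointed test $(A/\epsilon,\bar y,\mathfrak m_A,\epsilon)$. We obtain a cocycle $v\equiv w\epsilon$. By Lemma 4.3, $v=d_ya+w'\epsilon$, and then $dw'=0$. The element
$$x=y+(w'-w)\epsilon$$
is Maurer–Cartan, because its curvature is $(z-dw)\epsilon=0$. Since $d_ya\equiv(w-w')\epsilon$, formula (4) in $T/F$ gives $x\equiv e^a*y$. So $\varphi[x]$ is the given class.

*Step 4: 2 implies 3.* We use induction on the length of $M$. Let $d_xv\in G\otimes M$, and choose a socle element $\epsilon\in M$. By induction there is $u\in F\otimes M$ with $d_x(v+u)=z\epsilon$. Here $z$ is a cocycle in $F$.

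We have $z\epsilon=d_xu$ in $S\otimes M$, so $[z]\in W$. We also have $\kappa(x+v+u)=z\epsilon$ over $A\oplus M$, so $[z]\in O$. Thus $z=dw$ for some $w\in T^1$.

Put $v_1=w\epsilon-u$. Then $d_xv_1=d_xv$. By (Sur$_0$), $v_1$ is congruent to a cocycle. Since $v-v_1$ is a cocycle, so is $v$ up to congruence. ∎

**Proof of Theorem A.** Propositions 4.2 and 4.4 show that $\varphi$ is bijective for all $A$ exactly when every $\rho^1_\tau$ is bijective and (O) holds. Proposition 3.3 handles $\pi_1,\dots,\pi_n$.

For the last assertions, a functor of groupoids is faithful exactly when it is injective on automorphism groups. It is full exactly when it is injective on $\pi_0$ and surjective on automorphism groups. Now apply Propositions 3.3 and 4.2. ∎

## 5. Proof of Theorem B

### 5.1. Stable rings

Let $V\subset H^2(T)$ be the set of classes of cocycles that die in $T$. Part 1 of Theorem B follows from Theorem A and the next two lemmas.

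**Lemma 5.1.** *Condition* (L) *implies $V\cap W=0$.*

*Proof.* Let $z\in F$ be a degree-two cocycle that dies in $T$ and in $S$, for pointed tests $(A_j,x_j,M_j,\epsilon_j)$, $j=1,2$, respectively. It then dies in both for the single pointed test
$$A=A_1\times_{\mathbb K}A_2,\qquad x=x_1+x_2,\qquad M=(M_1\oplus M_2)/(\epsilon_1-\epsilon_2),$$
where $\epsilon$ is the common image of the $\epsilon_j$.

Choose $v\in T^1\otimes M$ with $d_xv=z\epsilon$, and $u\in F\otimes M$ with $z\epsilon-d_xu\in G\otimes M$. Applying (Sur) to $v-u$ gives a cocycle $v'\equiv v$. Thus $z\epsilon=d_x(v-v')$ with $v-v'\in F\otimes M$. So $z$ dies in $F$, and Lemma 4.3 gives $[z]=0$ in $H^2(T)$. ∎

The next lemma detects obstructions by differentiating them. This idea is related to the $T^1$-lifting method of Ran and Kawamata.

**Lemma 5.2.** *If the Kuranishi ring is stable, then $O\subset V$.*

*Proof.* Suppose $\kappa(y)=z\epsilon$ over $A$. The class of $\bar y$ is induced from the versal class by a homomorphism $R\to A/\epsilon$. Lift this homomorphism to $g:P\to A$. Then $g(h)=\lambda(h)\epsilon$ for $h\in J$, where $\lambda:J\to\mathbb K$ is linear and vanishes on $\mathfrak nJ$.

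Let $\nabla:P\to R^r$ be the gradient. Its restriction to $J$ is $P$-linear with kernel $\int J$. By stability, $\lambda$ factors through $\nabla(J)$.

Let $E$ be the injective hull of the $R$-module $\mathbb K\epsilon'\cong\mathbb K$. By injectivity, there is an $R$-linear map $\Lambda:R^r\to E$ with $\Lambda(\nabla h)=\lambda(h)\epsilon'$ for $h\in J$. The finitely generated submodule $M=\Lambda(R^r)+\mathbb K\epsilon'$ has finite length. We obtain a derivation
$$D=\Lambda\circ\nabla:P\to M,\qquad D(h)=\lambda(h)\epsilon'\quad(h\in J).$$

Choose $\ell$ so large that $g(\mathfrak n^\ell)=0$ and $\mathfrak n^{\ell-1}M=0$. Represent the versal class over $R_\ell=P/(J+\mathfrak n^\ell)$ by a Maurer–Cartan element $\xi$. Lift it to $\tilde\xi\in T^1\otimes\mathfrak n/\mathfrak n^\ell$. Then $\kappa(\tilde\xi)=\sum_jz_j\otimes h_j$ with $h_j\in J$. Put $z'=\sum_j\lambda(h_j)z_j$.

Applying $g$ gives $\kappa(g\tilde\xi)=z'\epsilon$. Since $g\tilde\xi$ and $y$ are gauge equivalent modulo $\epsilon$, we have $[z']=[z]$.

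Applying $D$ instead gives
$$d_\xi(D\tilde\xi)=D\kappa(\tilde\xi)=z'\epsilon'.$$
So $z'$ dies in $T$ for the pointed test $(R_\ell,\xi,M,\epsilon')$. ∎

### 5.2. Non-stable rings

Let $(B,\mathfrak m_B)$ be a local quotient of $P$. We define a dgLa $L(B)$, concentrated in degrees 1 and 2; it is a truncated Harrison complex. In degree 1, take the linear forms on $\mathfrak m_B$ that vanish on some power of $\mathfrak m_B$. In degree 2, take the symmetric bilinear forms on $\mathfrak m_B$. Put
$$(dv)(a,b)=-v(ab),\qquad[v,w](a,b)=v(a)w(b)+w(a)v(b).$$
The Jacobi and Leibniz identities hold for degree reasons.

The Maurer–Cartan equation reads $x(ab)=x(a)x(b)$. Hence $\mathrm{Def}_{L(B)}(A)$ is the set of local homomorphisms $x:B\to A$. Similarly,
$$H^1(L(B)\otimes M,d_x)=\mathrm{Der}_{\mathbb K}(B,M).$$

Now suppose $f\in\int J\setminus\mathfrak nJ$. Extend $f$ to a minimal generating set of $J$, and let $J'$ be generated by the other members. Put $B=P/J'$ and $L=L(B)$. Then $f\ne0$ in $B$, and $B/(f)=R$.

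Define $\mathfrak g$ as follows.

* $\mathfrak g_0=L$.
* For $1\le p\le n+1$, $\mathfrak g_p$ is abelian with basis $a_p,b_p$, in degrees $1-p$ and $2-p$, and $da_p=b_p$.
* $\mathfrak g_{n+2}=\mathbb Kb_{n+2}$ is abelian, in degree $-n$. All later terms are zero.

All cofaces except $\partial_0$ are zero. Put
$$\partial_0v=v(f)b_1\ \ (v\in L^1),\qquad\partial_0L^2=0,\qquad\partial_0a_p=b_{p+1},\qquad\partial_0b_p=0.$$
These are morphisms of dgLas. Every composite of two cofaces is zero, so the cosimplicial identities hold.

The dgLas $\mathfrak g_1,\dots,\mathfrak g_{n+1}$ are acyclic. Therefore $T/F_p\to L$ is a quasi-isomorphism for $1\le p\le n+2$. It follows that $Q=\mathrm{Def}_L$, and that $\rho^i_\tau$ is the map $H^i_\tau(T)\to H^i_\tau(L)$.

To compute $T$, consider the subobject $\mathfrak g'=(L\rightrightarrows\mathbb Kb_1)$ of $\mathfrak g$. The total complex of $\mathfrak g/\mathfrak g'$ has basis $a_1,\dots,a_{n+1}$ in degree 1 and $b_2,\dots,b_{n+2}$ in degree 2. Its differential is triangular and invertible. The Thom–Whitney complex is naturally quasi-isomorphic to the total complex [M], so $\mathrm{Tot}\,\mathfrak g'\to T$ is a quasi-isomorphism.

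Choose the coordinate $t$ on $\Delta^1$ so that the $0$-th face is $t=1$. Then
$$L'=\{(v,\ t\,\partial_0v+c\,dt\,b_1):v\in L,\ c\in\mathbb K\}$$
is a sub-dgLa of $\mathrm{Tot}\,\mathfrak g'$. The inclusion is a quasi-isomorphism, because $\mathbb K\,dt\subset\Omega_1^\circ$ is one.

Explicitly, $L'=L\oplus\mathbb Ke$, where $e=dt\,b_1$ is central of degree 2, and the differential of $v\in L^1$ is $dv+v(f)e$. So $\mathrm{Def}_T(A)=\mathrm{Def}_{L'}(A)$ consists of the homomorphisms $B\to A$ that kill $f$. Thus the Kuranishi ring is $R$, and $\varphi$ is the inclusion
$$\mathrm{Hom}(R,A)\subset\mathrm{Hom}(B,A).$$
This is not surjective for $A=B/\mathfrak m_B^\ell$ with $\ell$ large. Hence $n$-descent fails.

It remains to check (L). Gauge equivalent elements give isomorphic filtered twisted complexes, so we may assume that $x$ comes from $L'$. Then $M$ is an $R$-module. For $i\le0$, the source and target of $\rho^i_\tau$ vanish. For $i=1$, the map is the inclusion
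$$\{D\in\mathrm{Der}_{\mathbb K}(B,M):Df=0\}\subset\mathrm{Der}_{\mathbb K}(B,M).$$
This is an equality: $Df=\sum_j(\partial f/\partial t_j)Dt_j$, and every $\partial f/\partial t_j$ lies in $J$, which annihilates $M$. This completes the proof of Theorem B. ∎

### 5.3. Examples of both cases

The ring $R$ is stable in each of the following familiar cases (compare [EM]).

* $J=0$.
* $J$ is principal and nonzero. An element of $J\setminus\mathfrak nJ$ generates $J$. It has a nonzero partial derivative of smaller order, which cannot lie in $J$.
* $J$ is homogeneous for positive weights. Apply Euler's formula to the homogeneous components of an element of $\int J$. This includes every formal $T$ with $\dim H^1(T)<\infty$, since its Kuranishi ring is defined by quadrics.

For a non-stable ring, we use a polynomial of the kind in Reiffen's counterexamples to the Poincaré lemma [R]. Take
$$f=s^5+t^5+s^2t^2,\qquad J=(f,f_s,f_t)\subset\mathbb K[[s,t]].$$
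Clearly $f\in\int J$. If $f\in\mathfrak nJ$, then $f=af_s+bf_t$ with $a,b\in\mathfrak n$. Let $\alpha$ be the coefficient of $s$ in $a$, and $\beta$ the coefficient of $t$ in $b$. Comparing the coefficients of $s^5$, $t^5$ and $s^2t^2$ gives
$$5\alpha=1,\qquad5\beta=1,\qquad2\alpha+2\beta=1,$$
which is impossible. So (O) cannot be omitted from Theorem A.

## 6. Proof of Theorem C

For $1-n\le i\le2$, define
$$D^i_\tau=\operatorname{im}\big(H^i_\tau(F_{n+i})\to H^i_\tau(F_{n+i-1})\big).$$
These are cohomology groups of a step of Deligne's décalage of the filtration. We need three observations.

* If $D^i_\tau=0$ and $i\le1$, then $\rho^i_\tau$ is injective. Indeed, its kernel is the image of $H^i_\tau(F_{n+i})$.
* If $D^{i+1}_\tau=0$, then $\rho^i_\tau$ is surjective. Indeed, if $v$ has degree $i$ and $d_xv\in F_{n+i+1}\otimes M$, then $d_xv=d_xu$ with $u\in F_{n+i}\otimes M$, and $v-u$ is a cocycle.
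* If all the $\rho^i_\tau$ are bijective for a given $\tau$, then $D^i_\tau=0$ for $i\le1$. Indeed, a degree-$i$ cocycle of $F_{n+i}\otimes M$ equals some $d_xv$, by injectivity of $\rho^i_\tau$. Surjectivity of $\rho^{i-1}_\tau$ lets us move $v$ into $F_{n+i-1}\otimes M$ by subtracting a cocycle. For $i=1-n$ this last step is unnecessary.

**Lemma 6.1.** *If $D^i_\tau=0$ for all tests and all $1-n\le i\le2$, then $n$-descent holds.*

*Proof.* The first two observations give (L). Suppose a degree-two cocycle $z\in F$ dies in $S$. Then $z\epsilon-d_xu$ is a cocycle in $G\otimes M$ for some $u\in F\otimes M$. Since $D^2_\tau=0$, this cocycle is exact in $F\otimes M$. So $z$ dies in $F$, and Lemma 4.3 shows that it is exact in $T$. Thus $W=0$, and Theorem A applies. ∎

**Proof of C(1).** By dévissage, $H^i_\tau(F_{n+i})=0$ for all tests. Apply Lemma 6.1. ∎

**Proof of C(2).** By (3) and dévissage,
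$$H^{i-1}_\tau(F_{n+i-1}/F_{n+i})=0\qquad(1-n\le i\le2).$$
Hence $D^i_\tau\cong H^i_\tau(F_{n+i})$.

Take $i=2$ and the module $M/\epsilon$ in this vanishing statement. It shows that multiplication by $\epsilon$ gives an injection $H^2(S)\to H^2_\tau(S)$ for every pointed test. So a degree-two cocycle that dies in $S$ is already exact in $S$. Therefore $W=\operatorname{im}(H^2(G)\to H^2(T))$, and the stated conditions are necessary by Theorem A.

Conversely, assume these conditions, so that (O) holds. The third observation, for the trivial test, gives $H^i(F_{n+i})=0$ for $1-n\le i\le1$. By dévissage, $D^i_\tau=0$ in this range for all tests. Thus $\rho^i_\tau$ is bijective for $i\le0$, and (Inj) holds.

By Proposition 4.4, it remains to check (Sur$_0$). Suppose $v\equiv w\epsilon$ and $d_xv\in G\otimes M$. Then $dw$ lies in $F$ and dies in $S$, so it is exact in $S$. After changing $w$ by an element of $F$, we have $dw\in G$. Surjectivity of the untwisted $\rho^1$ gives a cocycle $w'\equiv w$. Then $w'\epsilon$ is a cocycle congruent to $v$. ∎

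**Proof of C(3).** Let $\mathcal U$ be the cover, and fix a test. For $\sigma=(i_0,\dots,i_p)$, the component $x_\sigma$ defines a complex of quasi-coherent sheaves on the affine open set $U_\sigma$:
$$K_\sigma=(\Omega_p\otimes\mathcal L|_{U_\sigma}\otimes M,\ d_{x_\sigma}).$$
For each face $\sigma'$ of $\sigma$, restriction of forms gives a surjection $K_\sigma\to K_{\sigma'}|_{U_\sigma}$. It is a quasi-isomorphism by dévissage. These maps satisfy the simplicial identities, so the sheaves $\mathcal H^{-q}(K_\sigma)$ glue to a quasi-coherent sheaf $\mathcal H^{-q}_\tau$ on $Y$.

By dévissage, this sheaf vanishes outside $Z_q$. It is the union of its coherent subsheaves, each of which is a finite extension of $\mathcal O_{Z_q}$-modules. Hence
$$H^p(Y,\mathcal H^{-q}_\tau)=0\qquad(q\ge n,\quad p>q-n).\tag{6}$$

Multiplication by $\omega_p$ induces an isomorphism, again by dévissage:
$$\check C^p(\mathcal U,\mathcal H^{-q}_\tau)\cong H^{p-q}_\tau(F_p/F_{p+1}).$$
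We check that the connecting maps correspond to the Čech differential. Let $\eta_j\in\Omega_p$ be the Whitney form of the $j$-th face. It restricts to $\omega_{p-1}$ on that face and to zero on the others, and $d\eta_j=(-1)^j\omega_p$.

Given a twisted cocycle $a\in\Omega_{p-1}\otimes\mathfrak g_{p-1}\otimes M$, choose twisted cocycles $a_j\in\Omega_p\otimes\mathfrak g_p\otimes M$ restricting to $\partial_ja$ on the $j$-th face. They exist because restriction is a surjective quasi-isomorphism. Then $\sum_j\eta_ja_j$ extends $\omega_{p-1}a$ to level $p$. Its differential is $\omega_p\sum_j(-1)^ja_j$, as required.

Now let $1-n\le i\le2$, and let $z\in F_p\otimes M$ be a degree-$i$ cocycle with $p\ge n+i$. Put $q=p-i$. Then $q\ge n$ and $p>q-n$. By (6), the Čech cocycle defined by $z$ is a coboundary. So there is $b\in F_{p-1}\otimes M$ with
$$z-d_xb\in F_{p+1}\otimes M.$$
Iterate this, starting from $p=n+i$. The sum of the corrections converges because the filtration is complete. Thus $D^i_\tau=0$, and Lemma 6.1 gives descent.

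For sharpness, fix $q\ge n$ and take $Y=\mathbb P^{q-n+1}$. Let $\mathcal L$ be the canonical bundle placed in degree $-q$, with zero bracket. Then $\operatorname{cd}Z_q=q-n+1$. We have $H^{1-n}(T)=\mathbb K$ and $H^{1-n}(T/F_1)=0$. So $\rho^{1-n}$ is not injective for the trivial test, and $n$-descent fails. ∎

### Twisting cannot be avoided in general

The following example shows that (L) cannot in general be replaced by its untwisted version. It also shows that no fixed infinitesimal order suffices to test descent.

**Example 6.2.** Take $n=1$, fix $N\ge1$, and let $L=L(\mathbb K[[t]])$ as in §5.2. Put
$$\mathfrak g_0=L\ltimes(\mathbb Ka\oplus\mathbb Kb),\qquad|a|=-1,\quad|b|=0,\quad da=db=0.$$
The only new brackets are given by $[v,a]=v(t^N)b$ for $v\in L^1$. Let $\mathfrak g_1=\mathbb Ka$, let $\partial_0$ be the projection, and let $\partial_1=0$. Put $\mathfrak g_p=0$ for $p\ge2$.

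Since $F_2=0$, we have $W=0$, the maps $\varphi$ and $\rho^1_\tau$ are bijective, and $\rho^0_\tau$ is surjective. The component $x_0$ of a Maurer–Cartan element is a homomorphism $\mathbb K[[t]]\to A$. Write $c=x_0(t)$; every $c\in\mathfrak m_A$ occurs. The long exact sequence of $F_1\subset T$ gives
$$\ker\rho^0_\tau\cong\operatorname{coker}\big(H^{-1}_\tau(\mathfrak g_0)\to M\big)=M/\ker(c^N|_M)\cong c^NM.$$
So (O) holds, and all the untwisted maps $\rho^i$ are bijective. Taking $M=\mathfrak m_A$ shows that $\Phi$ is an equivalence whenever $\mathfrak m_A^{N+1}=0$. However, it is not faithful for $A=\mathbb K[t]/(t^{N+2})$.

## References

[Ba] R. Bandiera, *Descent of Deligne–Getzler ∞-groupoids*, arXiv:1705.02880.

[Be] A. Berglund, *Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras*, Homology Homotopy Appl. 17 (2015); arXiv:1110.6145.

[BGNT] P. Bressler, A. Gorokhovsky, R. Nest, B. Tsygan, *Deformation quantization of gerbes*, Adv. Math. 214 (2007); arXiv:math/0512136.

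[BK] A. K. Bousfield, D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, Springer, 1972.

[EM] D. Eisenbud, B. Mazur, *Evolutions, symbolic squares, and Fitting ideals*, J. Reine Angew. Math. 488 (1997).

[FIM] D. Fiorenza, D. Iacono, E. Martinengo, *Differential graded Lie algebras controlling infinitesimal deformations of coherent sheaves*, J. Eur. Math. Soc. 14 (2012); arXiv:0904.1301.

[FM] B. Fantechi, M. Manetti, *Obstruction calculus for functors of Artin rings, I*, J. Algebra 202 (1998).

[G] E. Getzler, *Lie theory for nilpotent $L_\infty$-algebras*, Ann. of Math. 170 (2009).

[H] V. Hinich, *Descent of Deligne groupoids*, Int. Math. Res. Not. 1997, no. 5; arXiv:alg-geom/9606010.

[ILM] D. Iacono, E. Lepri, E. Martinengo, *Deformations of morphisms of coherent sheaves*, arXiv:2605.19616.

[M] M. Manetti, *Lie methods in deformation theory*, Springer, 2022.

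[R] H.-J. Reiffen, *Das Lemma von Poincaré für holomorphe Differentialformen auf komplexen Räumen*, Math. Z. 101 (1967).

[S] M. Schlessinger, *Functors of Artin rings*, Trans. Amer. Math. Soc. 130 (1968).
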